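\documentclass[10pt,a4paper,leqno]{article}
\usepackage{a4,amsmath,amssymb,amsthm,dsfont}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathds 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathcal E_{DF}}
\newcommand{\alp}{\boldsymbol\alpha}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf The Dirac-Fock ground state of heavy atoms and molecules.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'er\'e defined the Dirac-Fock ground state by minimizing the energy over the density matrices that lie in the positive spectral subspace of their own mean-field operator. At the physical value of the fine structure constant $\alpha$, his existence theorem covers neutral atoms up to $Z=22$ and two-electron ions up to $Z=63$. We obtain the same conclusions for all neutral or positively charged atoms and molecules of total nuclear charge $Z\leq 86$, and for two-electron ions up to $Z=122$. We also reach every subcritical value of $\alpha Z$ when $\alpha$ is small enough, with the exchange term and without symmetry assumptions. The main step is to invert the linearized constraint at every admissible state, whatever its energy. Coercivity of the energy is then a consequence.
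\end{abstract}

\section{Introduction.}

In nonrelativistic Hartree-Fock theory, neutral molecules and positive ions have a ground state for every value of the nuclear charge \cite{LS,Lions87}, and one may look for it in a convex set of density matrices \cite{Lieb}. The relativistic version of this theory is the Dirac-Fock (DF) model. Its energy is unbounded from below, so a ground state can only be defined with the help of an additional constraint. The model is mainly used for heavy elements, but among neutral atoms the existence of a ground state has so far been established only for light ones. This paper extends the existence theory to the first six rows of the periodic table.\medskip

We work in the setting of \cite{S}, with $\hbar=m=c=1$. Let $p=-i\nabla$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The free Dirac operator in $\cH=L^2(\R^3,\C^4)$ is
$$D=\alp\cdot p+\beta,\qquad \alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.$$
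We put $\Lambda^\pm=\1_{\R_\pm}(D)$ and $\cF=H^{1/2}(\R^3,\C^4)$, with norm $\|f\|_\cF=\||D|^{1/2}f\|$. The operator, trace and Hilbert-Schmidt norms on $\cH$ are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The quadratic form of an operator $M$ is written $M[f]=\langle f,Mf\rangle$. Let $X$ be the real Banach space of self-adjoint operators $h$ such that $\|h\|_X:=\||D|^{1/2}h|D|^{1/2}\|_1<\infty$. For $q>0$ we set
$$\Gamma_{\leq q}:=\{\gamma\in X:\ 0\leq\gamma\leq 1,\ \tr\gamma\leq q\}.$$

The nuclei are described by a positive measure $\mathfrak n$ of finite mass $Z$, and their potential is $V=-\alpha\,\mathfrak n*|x|^{-1}$. We always assume that $\alpha\,\mathfrak n(\{y\})<1$ for all $y\in\R^3$. By \cite[Theorem 1]{ELS1}, the operator $D+V$ on $H^1$ then has a unique self-adjoint extension with domain in $\cF$, and its essential spectrum is $\R\setminus(-1,1)$.

For $h\in X$, let $\rho_h(x)=\tr_{\C^4}h(x,x)$ and $U_h=\rho_h*|x|^{-1}$. Let $R_h$ be the operator with kernel $h(x,y)/|x-y|$, and let $W_h=U_h-R_h$. These operators are bounded. The DF energy and the mean-field operator are
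$$\E(\gamma):=\tr\big((D+V)\gamma\big)+\frac\alpha2\tr(W_\gamma\gamma),\qquad H_\gamma:=D+V+\alpha W_\gamma .$$
Traces involving unbounded operators are understood in the sense of quadratic forms on $\cF$. The energy is smooth on $X$, and $d\E(\gamma)h=\tr(H_\gamma h)$. With $P^\pm_\gamma:=\1_{\R_\pm}(H_\gamma)$, the set of \emph{admissible} states is
$$\Gamma^+_{\leq q}:=\{\gamma\in\Gamma_{\leq q}:\ P^+_\gamma\gamma=\gamma\}.$$

Two constants will appear in our assumptions. The first is $c_T:=\frac\pi4+\frac1\pi<1.10371$, the constant in Tix's inequality \eqref{tix}. The second is the critical coupling $\nu_0$ of Esteban, Lewin and S\'er\'e, given by
\begin{equation}\label{nu0}
\frac1{\nu_0}=\sup_{\mathfrak p}\big\|(\mathfrak p*|x|^{-1})^{1/2}D^{-1}(\mathfrak p*|x|^{-1})^{1/2}\big\|,
\end{equation}
where $\mathfrak p$ runs over all probability measures. One has $1/c_T\leq\nu_0\leq1$ by \cite[Theorem 1]{ELS2}. The main result of the recent preprint \cite{AQ} of Ammari and Qiu implies that $\nu_0=1$. Our proofs do not rely on this equality.\medskip

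Solutions of the DF equations were first constructed by Esteban and S\'er\'e \cite{ES1}. Paturel \cite{P} extended their result to the range $c_T\alpha\max(Z,q)<1$. These solutions come from critical point theory, and in general they are not known to minimize anything or to occupy the lowest positive levels. Such properties were obtained in the weakly relativistic regime in \cite{ES2}, and for weakly interacting closed shells by Huber and Siedentop \cite{HS}. S\'er\'e then gave the following definition.

\begin{definition}[\cite{S}]
Let
$$E_q:=\inf_{\gamma\in\Gamma^+_{\leq q}}\big(\E(\gamma)-\tr\gamma\big).$$
A ground state with $q$ electrons is a minimizer for $E_q$ whose trace equals $q$.
\end{definition}

Put $\kappa=\|VD^{-1}\|+2\alpha q$. Theorem 1.2 of \cite{S} gives a ground state for $q\leq Z$ under the three conditions
\begin{equation}\label{old}
\begin{gathered}
\kappa+\tfrac\pi4\alpha q<1,\qquad c_T\alpha Z<1,\\
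(\pi\alpha q)^2<4(1-\kappa)\big(1-\alpha\max(Z,q)\big)\big(1-\kappa-\tfrac\pi4\alpha q\big).
\end{gathered}
\end{equation}
For $\alpha=1/137$ this covers $q=Z\leq22$, and $Z\leq 63$ when $q=2$. Heavier elements are left as an open question in \cite[Remark 1.4]{S}.

Larger couplings have been studied for models without exchange, in the limit $\alpha\to0$ with $\alpha Z$ fixed. Fournais, Lewin and Triay \cite{FLT} derived the Scott correction for $\alpha Z<\nu_0$, and expressed the belief that minimizers exist in this range. Meng and Siedentop \cite{MS} proved existence for fixed $\alpha Z<1$ and large $Z$ in a model with one point nucleus, rotation-invariant states, and a Fermi-Amaldi factor in place of the exchange term. For the DF model itself we know of no improvement of \eqref{old}.\medskip

Our main result is the following.

\begin{thm}[Existence of a ground state]\label{main}
There is a universal function $\varepsilon:(0,\nu_0)\to(0,\infty)$ with the following property. Let $\alpha,Z,q>0$ satisfy at least one of the conditions
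\begin{itemize}
\item[\rm(H1)] $\max(\tau_V,\,c_T\alpha q)+\frac\pi4\alpha q<1$, where $\tau_V:=\min(c_T\alpha Z,\ \|VD^{-1}\|)$;
\item[\rm(H2)] $c_T\alpha\,(Z+0.295\,q)+\frac32\alpha\sqrt q<1$ \ and \ $1.39\,c_T\alpha q+\frac12\alpha\sqrt q<1$;
\item[\rm(H3)] $\alpha\max(Z,q)\leq\nu$ and $\alpha q^{2/3}\leq\varepsilon(\nu)$ for some $\nu<\nu_0$.
\end{itemize}
Then:\medskip

$\bullet$ There is $c>0$ such that $\E(\gamma)\geq c\|\gamma\|_X$ for all $\gamma\in\Gamma^+_{\leq q}$.\medskip

$\bullet$ The infimum $E_q$ is negative and has a minimizer.\medskip

$\bullet$ Every minimizer $\gamma_*$ satisfies $\tr\gamma_*\geq\min(q,Z)$ and
\begin{equation}\label{EL}
\gamma_*=\1_{(0,\mu)}(H_{\gamma_*})+\delta,\qquad 0\leq\delta\leq\1_{\{\mu\}}(H_{\gamma_*}),
\end{equation}
for some $\mu\in(0,1]$. One can take $\mu<1$ when $q<Z$.\medskip

$\bullet$ If $q\leq Z$, every minimizer is a ground state with $q$ electrons, and $E_q<E_{q'}$ for all $q'\in(0,q)$.
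\end{thm}

\begin{remark}
The first inequality in \eqref{old} already implies {\rm(H1)}. So Theorem \ref{main} contains \cite[Theorem 1.2]{S}, and shows that the other two conditions in \eqref{old} can be dropped.
\end{remark}

\begin{remark}
Let $\alpha\leq1/137$ and let $\mathfrak n$ be arbitrary. Since
$$1.295\cdot86\,c_T+\tfrac32\sqrt{86}<136.84\quad\hbox{and}\quad 1.39\cdot86\,c_T+\tfrac12\sqrt{86}<136.58,$$
condition {\rm(H2)} holds whenever $Z\leq86$ and $q\leq86$. This includes neutral gold, mercury, lead and radon. It also holds for $Z=92$ and $q\leq70$. The simpler condition {\rm(H1)} holds for $q=Z\leq72$, for $Z\leq118$ and $q\leq8$, and for $Z\leq122$ and $q\leq2$.
\end{remark}

\begin{remark}
If $\alpha q\leq1$ then $\alpha q^{2/3}\leq\alpha^{1/3}$. Hence {\rm(H3)} covers all $Z,q\leq\nu/\alpha$ as soon as $\alpha\leq\varepsilon(\nu)^3$. By \cite{AQ}, any $\nu<1$ is allowed, and $1$ is the critical coupling of a point nucleus. This is the regime of \cite{FLT,MS}, here for the full DF energy and for arbitrary molecules.
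\end{remark}

\begin{remark}
We have not computed $\varepsilon(\nu)$, and we do not obtain neutral atoms with $Z\geq87$ at $\alpha=1/137$. Nor do we prove that $\gamma_*$ is a projector when $q$ is an integer. Meng \cite{Meng} proved the latter property for positive ions in the nonrelativistic and weak-interaction regimes.
\end{remark}

The proof in \cite{S} uses a retraction onto $\Gamma^+_{\leq q}$, built by iteration in the norm of $X$. Its rate of convergence depends on the kinetic energy of the state, so an a priori bound is needed first. Each of these two steps restricts the parameters.

We linearize the constraint instead, and measure the rotation of $P^+_\gamma$ in the operator norm of $\cH$. A Lyapunov identity for the semigroup $e^{-t|H_\gamma|}$ gives a contraction estimate in which the kinetic energy of $\gamma$ does not appear. It follows that every admissible state can be varied inside $\Gamma^+_{\leq q}$. In particular its occupation numbers can always be lowered. This decreases $\E$, and Ekeland's principle turns that observation into coercivity.\medskip

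Section \ref{variations} constructs the admissible variations, starting from an abstract estimate. Section \ref{existence} uses them to prove Theorem \ref{main}.

\section{Variations of an admissible state.}\label{variations}

\subsection{An abstract estimate.}

The next lemma bounds the first variation of a spectral projector. Its proof adapts the classical Lyapunov argument for linear evolution equations.

\begin{lemma}\label{abstract}
Let $H$ be a self-adjoint operator with $0\notin\sigma(H)$, and let $P^\pm=\1_{\R_\pm}(H)$. Let $S$ and $W$ be bounded self-adjoint operators with $\|S\|\leq1$. Put $\mathfrak a(f):=\re\langle Sf,Hf\rangle$. Assume that for some $k>0$,
$$|W[f]|\leq 2k\,\mathfrak a(f)\qquad\hbox{for all }f\in\Dom H.$$
Then
$$\Big\|\int_0^\infty e^{-t|H|}P^-WP^+e^{-t|H|}\,dt\Big\|\leq k.$$
\end{lemma}

\begin{proof}
Take unit vectors $\psi=P^+\psi$ and $\chi=P^-\chi$, and put $\psi_t=e^{-t|H|}\psi$, $\chi_t=e^{-t|H|}\chi$. For $t>0$ we have
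$$\frac d{dt}S[\psi_t]=-2\mathfrak a(\psi_t),\qquad \frac d{dt}S[\chi_t]=2\mathfrak a(\chi_t).$$
Both vectors tend to zero as $t\to\infty$. So $\int_0^\infty\mathfrak a(\psi_t)\,dt$ and $\int_0^\infty\mathfrak a(\chi_t)\,dt$ are at most $\frac12$. By polarization and the parallelogram law,
$$\re\langle\chi_t,W\psi_t\rangle=\tfrac14\big(W[\chi_t+\psi_t]-W[\chi_t-\psi_t]\big)\leq k\big(\mathfrak a(\chi_t)+\mathfrak a(\psi_t)\big).$$
It remains to integrate in $t$ and take the supremum over $\chi$ and $\psi$.
\end{proof}

\subsection{Some Coulomb inequalities.}

We first recall known bounds. For $h\in X$, \cite[Lemma 2.6]{S} gives
\begin{equation}\label{hardy}
\|W_h\|\leq\tfrac\pi2\|h\|_X,\qquad \|W_h|p|^{-1}\|\leq2\|h\|_1,\qquad \|V|p|^{-1}\|\leq2\alpha Z .
\end{equation}
The Coulomb kernel is positive and positive definite, and Kato's inequality reads $|x|^{-1}\leq\frac\pi2|p|$. Hence every nonnegative trace-class operator $g$ satisfies, in the sense of forms on $\cF$,
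\begin{equation}\label{kato}
0\leq R_g\leq U_g,\qquad 0\leq W_g\leq U_g\leq\tfrac\pi2(\tr g)\,|p| .
\end{equation}
Finally, Tix's inequality \cite{Tix} states that
\begin{equation}\label{tix}
\int_{\R^3}\frac{|f(x)|^2}{|x-y|}\,dx\leq c_T\|f\|_\cF^2\qquad\hbox{for }f\in\Lambda^\pm\cF,\ y\in\R^3 .
\end{equation}
These bounds are enough for (H1). The three lemmas below are needed for (H2), and the first one for (H3) as well. We write $T(f):=\langle f,|p|f\rangle$.

\begin{lemma}\label{exchange}
If $h$ is a Hilbert-Schmidt operator and $f,g\in\cF$, then
$$|\langle f,R_hg\rangle|\leq\|h\|_2\,T(f)^{1/2}T(g)^{1/2}.$$
\end{lemma}

\begin{proof}
The sharp Hardy-Littlewood-Sobolev and Sobolev inequalities \cite[Theorems 4.3 and 8.4]{LL} give
$$\iint\frac{|f(x)|^2|g(y)|^2}{|x-y|^2}\,dx\,dy\leq(2\pi^2)^{2/3}\|f\|_{L^3}^2\|g\|_{L^3}^2,\qquad (2\pi^2)^{1/3}\|f\|_{L^3}^2\leq T(f).$$
The claim follows by the Cauchy-Schwarz inequality in $(x,y)$.
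\end{proof}

Let $S_0:=\alp\cdot p/|p|$ be the sign of the massless Dirac operator. Its two eigenspaces are not orthogonal for the Coulomb form, but the angle between them is large. The first inequality in the next lemma is the massless form of \eqref{tix}, which goes back to \cite{EPS}.

\begin{lemma}\label{angle}
Let $f_\pm\in\cF$ satisfy $S_0f_\pm=\pm f_\pm$. Let $v=|x-y|^{-1}$ for some fixed $y$, and let $r:=0.424$. Then
$$v[f_\pm]\leq c_T\,T(f_\pm),\qquad |\langle f_+,vf_-\rangle|\leq r\,v[f_+]^{1/2}\,v[f_-]^{1/2}.$$
\end{lemma}

\begin{proof}
We may take $y=0$. Given $f\in\cF$, expand the Fourier transforms of its upper and lower two-spinors as $\sum g_{jlm}(|p|)\Omega_{jlm}(p/|p|)$. Here the $\Omega_{jlm}$ are the spherical spinors, with $l=j\pm\frac12$. Put $\tilde g(s)=(2\pi)^{-1/2}\int_0^\infty t^{1-is}g(t)\,dt$. This Mellin transform diagonalizes the Coulomb form \cite{LOR,Y,MM}:
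$$T(f)=\sum\int_\R|\tilde g_{jlm}|^2ds,\qquad v[f]=\sum\int_\R v_l\,|\tilde g_{jlm}|^2ds,\qquad v_l(s)=\frac12\left|\frac{\Gamma(\frac{l+1+is}2)}{\Gamma(\frac{l+2+is}2)}\right|^2 .$$
The sums run over $j,l,m$ and over both two-spinors. Multiplication by $\sigma\cdot p/|p|$ maps $\Omega_{jlm}$ to $-\Omega_{j,2j-l,m}$. So $v[S_0f]$ is given by the same formula with $v_{2j-l}$ in place of $v_l$, and $2j-l=l\pm1$.

The functional equation and the product formula for $\Gamma$ give
$$v_lv_{l+1}=\frac1{(l+1)^2+s^2}\leq1,\qquad \frac{v_{l+1}}{v_l}=\prod_{n\geq1}\Big|1-\frac1{(l+2n+is)^2}\Big|^2 .$$
The $n$-th modulus lies between $1-\frac1{4n^2}$ and its inverse. Wallis' formula therefore yields $4/\pi^2\leq v_{l+1}/v_l\leq\pi^2/4$. Together with $v_lv_{l+1}\leq1$, this gives $v_l+v_{l+1}\leq\frac\pi2+\frac2\pi=2c_T$. We conclude that
$$v[f]+v[S_0f]\leq2c_TT(f),\qquad v[S_0f]\leq\tfrac{\pi^2}4\,v[f].$$
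The first inequality, applied to $f_\pm$, is the first claim. Apply the second one to $f_++zf_-$ and optimize over $z\in\C$. This gives the second claim with the constant $\frac{\pi^2-4}{\pi^2+4}<r$.
\end{proof}

The last lemma is elementary. It will allow us to balance the variation of the Hartree potential against the Hartree potential itself.

\begin{lemma}\label{elementary}
Let $A,B\geq0$ with $A^2+B^2=1$, and put $\omega:=0.045A^2+0.14B^2$. There is $\lambda\in\R$ such that
$$(u-\lambda)^2\leq\omega+a^2+B^2-b^2$$
whenever $0\leq a\leq A$, $0\leq b\leq B$ and $|u-a^2-b^2|\leq2rab$.
\end{lemma}

\begin{proof}
We take
$$\lambda:=\min\big(\sqrt{\omega+B^2},\ (1-r^2)B^2+\sqrt\omega\big).$$
Since $\sqrt\omega>r^2$, the number $d:=\lambda-B^2$ is nonnegative.

The function $t\mapsto(1-r^2)t+\sqrt{\omega+B^2-t}$ is concave, so its minimum on $[0,B^2]$ is $\lambda$. Moreover $u\geq a^2-2rab+b^2\geq(1-r^2)b^2$. Hence
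$$\lambda-u\leq\sqrt{\omega+B^2-b^2}.$$

It remains to show that $u-\lambda\leq\sqrt{\omega+a^2}$. We have $u-\lambda\leq a^2+2rBa-d$. The quotient $(a^2+2rBa-d)/\sqrt{\omega+a^2}$ is nondecreasing in $a$, because its derivative has the sign of $a^3+(2\omega+d)a+2rB\omega$. So it suffices to bound this quotient by $1$ at $a=A$. By the definition of $\lambda$, this amounts to the two inequalities
\begin{align}
1+2rAB&\leq\sqrt{\omega+A^2}+\sqrt{\omega+B^2},\label{e1}\\
(A+rB)^2&\leq\sqrt{\omega+A^2}+\sqrt\omega .\label{e2}
\end{align}

The square of the right side of \eqref{e1} is at least $1+4\omega+2AB$. Since $AB\leq\frac12$, the square of the left side is at most $1+(4r+2r^2)AB\leq1.03+2AB$. As $4\omega\geq0.18$, \eqref{e1} holds.

For \eqref{e2}, we use the identity $x^2A^2+y^2B^2=(xA^2+yB^2)^2+(x-y)^2A^2B^2$. Since $0.96^2+0.28^2=1$, it gives
$$\sqrt{x^2A^2+y^2B^2}\geq0.96\,(xA^2+yB^2)+0.28\,|x-y|AB.$$
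We apply this with $(x,y)=(1.022,\,0.374)$ and with $(x,y)=(0.212,\,0.374)$. Note that $1.022^2<1.045$, $0.212^2<0.045$ and $0.374^2<0.14$. So the right side of \eqref{e2} is at least $1.184A^2+0.226AB+0.718B^2$. The left side is at most $A^2+0.848AB+0.18B^2$. The difference of these two bounds is
$$0.184A^2-0.622AB+0.538B^2 .$$
It is nonnegative, because $0.622^2<0.39<4\cdot0.184\cdot0.538$.
\end{proof}

\subsection{Application to the Dirac-Fock constraint.}

From now on we assume (H1), (H2), or the first inequality of (H3). The function $\varepsilon$ is chosen in the proof of Proposition \ref{contraction}. We put
$$\vartheta:=\max\big(\||V|^{1/2}D^{-1}|V|^{1/2}\|,\ \alpha q/\nu_0\big).$$
The first entry is at most $\alpha Z/\nu_0$ by \eqref{nu0}. It is also at most $\|VD^{-1}\|$, since $|V|\leq\|VD^{-1}\|\,|D|$. Recalling that $1\leq1/\nu_0\leq c_T$ and using \eqref{hardy}, we find in all three cases
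$$\vartheta<1,\qquad \|VD^{-1}\|\leq2,\qquad\alpha q<1.$$
Under (H3) we have $\vartheta\leq\nu/\nu_0$.

Let $\gamma\in\Gamma_{\leq q}$. By \eqref{kato}, $W_\gamma^{1/2}=\Theta\,U_\gamma^{1/2}$ for some operator $\Theta$ with $\|\Theta\|\leq1$. Therefore
\begin{equation}\label{BS}
\alpha\,\|W_\gamma^{1/2}D^{-1}W_\gamma^{1/2}\|\leq\vartheta .
\end{equation}
Since $U_\gamma\in L^6\cap L^\infty$, this factorization also shows that $W_\gamma$ is compact from $\cF$ to $\cH$. So $H_\gamma$ and $D+\alpha W_\gamma$ both have essential spectrum $\R\setminus(-1,1)$.

The next lemma is a version of \cite[Theorem 4]{FLT} that includes the exchange term. As in that paper, the proof rests on Birman-Schwinger operators.

\begin{lemma}\label{equiv}
There is $c_0>0$, depending only on $\vartheta$, such that for all $\gamma\in\Gamma_{\leq q}$ one has $\Dom|H_\gamma|^{1/2}=\cF$ and
$$c_0|D|\leq|H_\gamma|\leq5|D| .$$
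\end{lemma}

\begin{proof}
By \eqref{hardy}, $\|H_\gamma f\|\leq5\|Df\|$ on $H^1$. The upper bound follows because the square root is operator monotone.

Let $G_1=|V|^{1/2}$ and $G_2=(\alpha W_\gamma)^{1/2}$. Their norms in $\cB(\cF,\cH)$ are at most $\sqrt2$. Take $f\in\Dom H_\gamma\subset\cF$, and put $\xi_j=G_jf$ and $\|\xi\|^2=\|\xi_1\|^2+\|\xi_2\|^2$. Then
$$f=D^{-1}\big(H_\gamma f+G_1^*\xi_1-G_2^*\xi_2\big).$$
We pair this identity with $G_1^*\xi_1+G_2^*\xi_2$ and take the real part. The cross terms cancel, and \eqref{BS} gives
$$\|\xi\|^2\leq2\|\xi\|\,\|H_\gamma f\|_{\cF'}+\vartheta\|\xi\|^2 .$$
Inserting the resulting bound on $\xi$ in the formula for $f$, and then using the upper bound of the lemma, we get
$$\|f\|_\cF\leq\Big(1+\frac4{1-\vartheta}\Big)\|H_\gamma f\|_{\cF'}\leq\sqrt5\,\Big(1+\frac4{1-\vartheta}\Big)\big\||H_\gamma|^{1/2}f\big\| .$$
Since $\Dom H_\gamma$ is a core for $|H_\gamma|^{1/2}$, the lemma follows.
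\end{proof}

In particular $P^\pm_\gamma$ is bounded on $\cF$, and $H_\gamma$ has no spectrum in $(-c_0,c_0)$. For small $h\in X$,
$$P^+_{\gamma+h}-P^+_\gamma=\frac1{2\pi}\int_\R\big[(H_\gamma+\alpha W_h+i\eta)^{-1}-(H_\gamma+i\eta)^{-1}\big]\,d\eta .$$
The resolvent $(H_\gamma+i\eta)^{-1}$ is $O((1+|\eta|)^{-1})$ in $\cB(\cH)$ and $O((1+|\eta|)^{-1/2})$ in $\cB(\cH,\cF)$. By the Neumann series, the right side is thus an analytic function of $h$ with values in $\cB(\cH,\cF)$. One consequence is that $\Gamma^+_{\leq q}$ is closed in $X$. By the spectral theorem, the linear term of the series is $\cY_\gamma(h)+\cY_\gamma(h)^*$, where
$$\cY_\gamma(h):=\alpha\int_0^\infty e^{-t|H_\gamma|}P^-_\gamma W_hP^+_\gamma e^{-t|H_\gamma|}\,dt .$$

For $\gamma\in\Gamma^+_{\leq q}$ we consider the space
$$\cO_\gamma:=\{Y\in\cB(\cH,\cF):\ Y=P^-_\gamma YP^+_\gamma\},\qquad\|Y\|_\cO:=\||D|^{1/2}Y\|,$$
and the real-linear maps
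$$J_\gamma Y:=Y\gamma+\gamma Y^*\in X,\qquad \cL_\gamma Y:=\cY_\gamma(J_\gamma Y)\in\cO_\gamma .$$
Thus $J_\gamma Y$ is an infinitesimal rotation of $\gamma$ towards the negative spectral subspace, and $\cL_\gamma Y$ is the rotation of $P^+_\gamma$ that it causes. The central estimate of the paper says that the second rotation is smaller than the first.

\begin{prop}\label{contraction}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, with a suitable function $\varepsilon$. Then there is $k<1$ such that
$$\|\cL_\gamma Y\|\leq k\|Y\|\qquad\hbox{for all }\gamma\in\Gamma^+_{\leq q}\hbox{ and }Y\in\cO_\gamma .$$
\end{prop}

\begin{proof}
Let $\|Y\|=1$, and write $H=H_\gamma$, $h=J_\gamma Y$ and $\gamma'=Y\gamma Y^*$. Then $\gamma'\in\Gamma_{\leq q}$ and $\tr h=0$. We have $\pm h\leq\frac12(1\pm Y)\gamma(1\pm Y)^*$, and the right side is a nonnegative operator of trace at most $q$. So \eqref{kato} gives
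\begin{equation}\label{Wh}
|W_h[f]|\leq\tfrac\pi2\,q\,T(f).
\end{equation}
Conjugation by $P^+_\gamma-P^-_\gamma$ changes $h$ into $-h$. Hence the positive and negative parts of $h$ satisfy $\|h_\pm\|_2^2=\frac12\|h\|_2^2=\|Y\gamma\|_2^2\leq q$. Since $R_{h_\pm}\geq0$, Lemma \ref{exchange} gives
\begin{equation}\label{Rh}
|R_h[f]|\leq\sqrt q\,T(f),\qquad 0\leq R_\gamma[f]\leq\sqrt q\,T(f).
\end{equation}
We now apply Lemma \ref{abstract} with $W=\alpha W_h$ and a different operator $S$ in each case.\medskip

\emph{Case} (H1). We take $S=\Lambda^+-\Lambda^-$, a multiplier already used in \cite{ES1,S} to bound the spectral gap. For $f\in\Dom H$, \eqref{kato} and \eqref{tix} give
$$\mathfrak a(f)=H[\Lambda^+f]-H[\Lambda^-f]\geq(1-\tau_V)\|\Lambda^+f\|_\cF^2+(1-c_T\alpha q)\|\Lambda^-f\|_\cF^2 .$$
In view of \eqref{Wh}, the lemma applies with $k=\frac\pi4\alpha q\,\big(1-\max(\tau_V,c_T\alpha q)\big)^{-1}<1$.\medskip

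\emph{Case} (H2). We take $S=S_0$. Let $f\in\Dom H$ and $f_\pm=\frac12(1\pm S_0)f$. Since $S_0$ anticommutes with $\beta$,
$$\mathfrak a(f)=T(f_+)+T(f_-)+(V+\alpha W_\gamma)[f_+]-(V+\alpha W_\gamma)[f_-].$$
Put $A^2=c_TT(f_+)$ and $B^2=c_TT(f_-)$. By homogeneity we may assume that $A^2+B^2=1$. Define three nonnegative functions on $\R^3$ by
$$a^2=|f_+|^2*|x|^{-1},\qquad b^2=|f_-|^2*|x|^{-1},\qquad u=|f|^2*|x|^{-1}.$$
By Lemma \ref{angle}, their values at each point satisfy the assumptions of Lemma \ref{elementary}. Moreover $\int\rho_h=0$ and $|\rho_h|\leq2\sqrt{\rho_\gamma\rho_{\gamma'}}$. Therefore
\begin{align*}
\tfrac12U_h[f]=\tfrac12\int\rho_h\,(u-\lambda)&\leq\int\rho_\gamma\,(u-\lambda)^2+\tfrac14\int\rho_{\gamma'}\\
&\leq\int\rho_\gamma\,(a^2-b^2)+q\big(\omega+B^2+\tfrac14\big)\\
&=U_\gamma[f_+]-U_\gamma[f_-]+q\,(0.295A^2+1.39B^2).
\end{align*}
By \eqref{Rh}, the exchange terms satisfy
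$$R_\gamma[f_+]-R_\gamma[f_-]-\tfrac12R_h[f]\leq\sqrt q\,\big(\tfrac32T(f_+)+\tfrac12T(f_-)\big).$$
Finally $V[f_+]\geq-\alpha ZA^2$ and $V[f_-]\leq0$. Adding up these bounds, we obtain
\begin{align*}
\mathfrak a(f)-\tfrac\alpha2W_h[f]\geq{}&\big(1-c_T\alpha(Z+0.295q)-\tfrac32\alpha\sqrt q\big)\,T(f_+)\\
&+\big(1-1.39c_T\alpha q-\tfrac12\alpha\sqrt q\big)\,T(f_-).
\end{align*}
By (H2), the smaller of the two coefficients is a positive number $\zeta$. The same estimate holds with $-Y$ in place of $Y$. Using \eqref{Wh}, we conclude that
$$\mathfrak a(f)\geq\tfrac\alpha2|W_h[f]|+\zeta\,T(f)\geq\Big(\frac12+\frac{2\zeta}{\pi\alpha q}\Big)\,\alpha|W_h[f]| .$$
So the lemma applies with $k=\big(1+\frac{4\zeta}{\pi\alpha q}\big)^{-1}<1$.\medskip

\emph{Case} (H3). In this part of the proof, $C$ denotes constants that depend only on $\nu$. We claim that
\begin{equation}\label{pauli}
|W_h[f]|\leq Cq^{2/3}\|f\|_\cF^2 .
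\end{equation}
Granting this, we take $S=\operatorname{sign}H$, so that $\mathfrak a(f)\geq c_0\|f\|^2_\cF$. The lemma then applies with $k=C\alpha q^{2/3}$, and we choose $\varepsilon(\nu)$ so that $k\leq\frac12$.

For $q\leq1$, \eqref{pauli} follows from \eqref{Wh}. Let $q\geq1$. By \eqref{Rh}, we only need to bound $U_h[f]$. By density we may take $f\in C_c^\infty$ with $\|f\|_\cF=1$. The function $u=|f|^2*|x|^{-1}$ is smooth and Lipschitz, with $0\leq u\leq\frac\pi2$. The Hardy-Littlewood-Sobolev and Sobolev inequalities give $\|\nabla u\|_{L^3}\leq C$.

Write $\gamma=\sum n_i|\psi_i\rangle\langle\psi_i|$ with $n_i>0$ and $(\psi_i)$ orthonormal, and put $\chi_i=Y\psi_i$. Then $U_h[f]=2\re\sum n_i\langle\chi_i,u\psi_i\rangle$. With the notation of the proof of Lemma \ref{abstract},
$$\frac d{dt}\langle\chi_{i,t},u\psi_{i,t}\rangle=\langle\chi_{i,t},[H,u]\psi_{i,t}\rangle,\qquad [H,u]=-i\alp\cdot\nabla u-\alpha R_{[\gamma,u]} .$$
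We integrate over $t>0$ and use Lemma \ref{exchange}, together with $\|[\gamma,u]\|_2\leq\frac\pi2\sqrt q$. This gives
$$|U_h[f]|\leq\sum_in_i\int_0^\infty\Big(|\nabla u|[\psi_{i,t}]+|\nabla u|[\chi_{i,t}]+\pi\alpha\sqrt q\,\|\psi_{i,t}\|_\cF\|\chi_{i,t}\|_\cF\Big)dt .$$
By Lemma \ref{equiv}, the last term contributes at most $C\alpha q^{3/2}\leq C\sqrt q$. The first two terms contribute $\frac12\tr(KM)$, where
$$K=|H|^{-1/2}|\nabla u|\,|H|^{-1/2},\qquad M=2\int_0^\infty|H|^{1/2}e^{-t|H|}(\gamma+\gamma')e^{-t|H|}|H|^{1/2}dt .$$
Since $0\leq\gamma\leq P^+_\gamma$ and $0\leq\gamma'\leq P^-_\gamma$, we have $0\leq M\leq1$ and $\tr M\leq2q$.

Cwikel's theorem \cite{Cw} bounds the $n$-th singular value of $g(x)|p|^{-1/2}$ by $Cn^{-1/6}\|g\|_{L^6}$. Taking $g=|\nabla u|^{1/2}$ and using Lemma \ref{equiv}, we see that the $n$-th eigenvalue of $K$ is at most $Cn^{-1/3}$. Hence $\tr(KM)\leq C\int_0^{2q}x^{-1/3}dx\leq Cq^{2/3}$, and \eqref{pauli} is proved.
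\end{proof}

In the rest of the paper we assume the hypotheses of Theorem \ref{main}. Constants may now depend on $\alpha$, $q$ and $V$, but not on the states under consideration. We can state the main result of this section.

\begin{thm}\label{curves}
Let $\gamma\in\Gamma^+_{\leq q}$, and let $g\in\Gamma_{\leq q}$ satisfy $P^+_\gamma g=g$. Then there is a $C^1$ curve $s\in[0,s_0)\mapsto\gamma(s)\in\Gamma^+_{\leq q}$ with $\gamma(0)=\gamma$ whose initial velocity $\dot\gamma\in X$ satisfies
$$\tr\dot\gamma=\tr(g-\gamma),\qquad \tr(H_\gamma\dot\gamma)=\tr\big(H_\gamma(g-\gamma)\big),\qquad \|\dot\gamma\|_X\leq C\big(\|\gamma\|_X+\|g\|_X\big).$$
\end{thm}

\begin{proof}
We omit the index $\gamma$ from $H$, $\cY$, $J$ and $\cL$. The first step is to invert $1-\cL$ for the stronger norm $\|\cdot\|_\cO$.

Let $h\in X$. The identity $\int_0^\infty\||H|^{1/2}e^{-t|H|}f\|^2dt=\frac12\|f\|^2$ gives
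$$\|\cY(h)\|\leq\tfrac\alpha2\big\||H|^{-1/2}W_h|H|^{-1/2}\big\|,\qquad\big\||H|^{1/2}\cY(h)\big\|\leq\tfrac\alpha2\big\|W_h|H|^{-1/2}\big\| .$$
By \eqref{hardy} we have $\pm W_h\leq2\|h\|_1|D|$ and
\begin{equation}\label{interp}
\|W_h|D|^{-1/2}\|^2=\|W_h|D|^{-1}W_h\|\leq\|W_h|D|^{-1}\|\,\|W_h\|\leq\pi\|h\|_1\|h\|_X .
\end{equation}
With Lemma \ref{equiv}, this yields
\begin{equation}\label{Ybounds}
\|\cY(h)\|\leq C\|h\|_1,\qquad\|\cY(h)\|_\cO\leq C\|h\|_1^{1/2}\|h\|_X^{1/2}.
\end{equation}
Since $\|\gamma|D|^{1/2}\|_1\leq\sqrt q\,\|\gamma\|_X^{1/2}$, we also have
\begin{equation}\label{Jbounds}
\|JY\|_1\leq2q\|Y\|,\qquad\|JY\|_X\leq2\sqrt q\,\|\gamma\|_X^{1/2}\|Y\|_\cO .
\end{equation}
Combining \eqref{Ybounds} and \eqref{Jbounds}, we get a two-norm inequality of Doeblin-Fortet type:
$$\|\cL Y\|_\cO\leq C\|\gamma\|_X^{1/4}\|Y\|^{1/2}\|Y\|_\cO^{1/2}\leq\tfrac12\|Y\|_\cO+C\|\gamma\|_X^{1/2}\|Y\| .$$
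We apply it to $\cL^nY$, use $\|\cL^nY\|\leq k^n\|Y\|$, and sum over $n$. The result is
\begin{equation}\label{neumann}
\sum_{n\geq0}\|\cL^nY\|_\cO\leq2\|Y\|_\cO+C\|\gamma\|_X^{1/2}\|Y\| .
\end{equation}
So $1-\cL=1-\cY J$ is invertible on $\cO_\gamma$. Consequently $1-J\cY$ is invertible on $X$, with inverse $1+J(1-\cL)^{-1}\cY$.

Now consider the map
$$G(s,\tilde\gamma):=\tilde\gamma-P^+_{\tilde\gamma}\big((1-s)\gamma+sg\big)P^+_{\tilde\gamma}.$$
It is of class $C^1$ from a neighbourhood of $(0,\gamma)$ in $\R\times X$ to $X$, and $G(0,\gamma)=0$. Since $\cY(h)^*\gamma=0$, its partial differential in $\tilde\gamma$ at this point is $1-J\cY$. The implicit function theorem provides a $C^1$ curve through $\gamma$ with $G(s,\gamma(s))=0$. For $s\in[0,1]$, the operator $(1-s)\gamma+sg$ lies in $\Gamma_{\leq q}$. So this equation shows that $\gamma(s)\in\Gamma^+_{\leq q}$ for small $s\geq0$. The initial velocity is
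$$\dot\gamma=g-\gamma+JY,\qquad Y=(1-\cL)^{-1}\cY(g-\gamma).$$
The operator $JY$ is off-diagonal with respect to $P^\pm_\gamma$, so $\tr(JY)=\tr(HJY)=0$. Finally, \eqref{Ybounds} and \eqref{neumann} give $\|Y\|_\cO\leq C(\|\gamma\|_X+\|g\|_X)^{1/2}$. The bound on $\dot\gamma$ then follows from \eqref{Jbounds}.
\end{proof}

\section{Existence of a ground state.}\label{existence}

We shall use Ekeland's principle \cite{Ek} on the complete metric space $\Gamma^+_{\leq q}$. If $F$ is continuous and bounded from below on this space, then for every $\sigma>0$ there is $\gamma_\sigma\in\Gamma^+_{\leq q}$ such that
\begin{equation}\label{ekeland}
F(\gamma_\sigma)\leq\inf F+\sigma,\qquad F(\gamma)\geq F(\gamma_\sigma)-\sigma\|\gamma-\gamma_\sigma\|_X\quad\hbox{for all }\gamma\in\Gamma^+_{\leq q}.
\end{equation}
Its first application is the coercivity of the energy.

\begin{prop}\label{coercive}
There is $c>0$ such that $\E(\gamma)\geq c\|\gamma\|_X$ on $\Gamma^+_{\leq q}$.
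\end{prop}

\begin{proof}
For $\gamma\in\Gamma^+_{\leq q}$, write $m=\tr\gamma$ and $N=\tr(|D|\gamma)=\|\gamma\|_X$. Lemma \ref{equiv} gives $\tr(H_\gamma\gamma)\geq c_0N$. By \eqref{kato},
\begin{equation}\label{rough}
\E(\gamma)=\tr(H_\gamma\gamma)-\tfrac\alpha2\tr(W_\gamma\gamma)\geq\big(c_0-\tfrac\pi4\alpha m\big)N .
\end{equation}
Consider the curve of Theorem \ref{curves} with $g=0$. There is $L\geq1$, independent of $\gamma$, such that at $s=0$
$$\dot m=-m,\qquad|\dot N|\leq\|\dot\gamma\|_X\leq LN,\qquad\frac d{ds}\E(\gamma(s))=-\tr(H_\gamma\gamma)\leq-c_0N .$$
In particular, the derivative of $m^{2L}N^2$ is nonpositive. Put $c=c_0/(2L)$, and for $\eta>0$ let
$$F:=\E-cN+\eta\,m^{2L}N^2 .$$
Then $\dot F\leq-c_0N+cLN=-cLN$.

The function $F$ is bounded from below. Indeed, if $\frac\pi4\alpha m\leq c_0/2$ then $F\geq0$ by \eqref{rough}. Otherwise $m$ is bounded away from zero, and the term in $N^2$ controls the others.

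Take $0<\sigma<c$ and let $\gamma_\sigma$ be as in \eqref{ekeland}. Along the curve issued from $\gamma_\sigma$ we have $\dot F\geq-\sigma LN$. This forces $N=0$, that is, $\gamma_\sigma=0$. Hence $\inf F\geq-\sigma$. We conclude by letting $\sigma\to0$ and then $\eta\to0$.
\end{proof}

We next need two facts about bound states. The test functions used for the second one are those of \cite{Lions87,ES1} and \cite[Lemma 3.6]{S}.

\begin{lemma}\label{spectrum}
Let $\gamma\in\Gamma_{\leq q}$.\medskip

$\bullet$ One has $\1_{[0,1]}(D+\alpha W_\gamma)=0$.\medskip

$\bullet$ If $\tr\gamma<Z$, then $H_\gamma$ has infinitely many eigenvalues in $(0,1)$.
\end{lemma}

\begin{proof}
Put $\Phi=\alpha W_\gamma$. The operator $D+\Phi$ has no essential spectrum in $(-1,1)$. So for the first statement it is enough to exclude eigenvalues $\lambda\in[0,1]$. If $\Phi f=(\lambda-D)f$, then \eqref{BS} gives
$$(1-\vartheta)\,\Phi[f]\leq\Phi[f]+\langle\Phi f,D^{-1}\Phi f\rangle=-\lambda\langle f,(1-\lambda D^{-1})f\rangle\leq0 .$$
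Hence $\Phi f=0$. Then $Df=\lambda f$, and therefore $f=0$.

For the second statement, fix an $n$-dimensional subspace of $C_c^\infty((1,2))$. For $\varphi$ in this subspace, consider $f(x)=(\varphi(|x|/t),0,0,0)^T$, normalized in $\cH$. We have $(D-1)[f]=0$. By \eqref{hardy}, $\|(H_\gamma-1)f\|\leq C\|\nabla f\|\leq C_n/t$. For large $t$, Newton's theorem and \eqref{kato} give
$$(V+\alpha W_\gamma)[f]\leq-\alpha\big(\mathfrak n(B(0,t))-\tr\gamma\big)\int\frac{|f|^2}{|x|}\leq-\frac{\alpha(Z-\tr\gamma)}{4t}.$$
So, for $t$ large enough, all these functions satisfy
$$\|(H_\gamma-\tfrac12)f\|^2-\tfrac14=\|(H_\gamma-1)f\|^2+(H_\gamma-1)[f]<0 .$$
It follows that $\1_{(0,1)}(H_\gamma)$ has rank at least $n$, and $n$ is arbitrary.
\end{proof}

We write $g_n\rightharpoonup g$ when $|D|^{1/2}g_n|D|^{1/2}$ converges to $|D|^{1/2}g|D|^{1/2}$ for the weak-$*$ topology of the trace class. Every sequence in $\Gamma_{\leq q}$ that is bounded in $X$ has a subsequence converging in this sense to an element of $\Gamma_{\leq q}$.

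\begin{lemma}\label{local}
Let $g_n\rightharpoonup g$ in $\Gamma_{\leq q}$, and put $d_n(y,R):=\|\1_{B(y,R)}(g_n-g)\1_{B(y,R)}\|_1$.\medskip

$\bullet$ One has $d_n(y,R)\to0$ for all $y$ and $R$, and $W_{g_n}\to W_g$ strongly.\medskip

$\bullet$ If $\sup_yd_n(y,R)\to0$ for every $R$, then $\|(W_{g_n}-W_g)|D|^{-1/2}\|\to0$.
\end{lemma}

\begin{proof}
The operator $\1_{B(y,R)}|D|^{-1/2}$ is compact, which gives $d_n(y,R)\to0$.

For $R>1$, split $|x|^{-1}=w_1+w_2+w_3$ according to the regions $|x|<1/R$, $1/R\leq|x|\leq R$ and $|x|>R$. Let $W^j_h$ be defined like $W_h$, with $w_j$ in place of $|x|^{-1}$. Since $|g(x,y)|^2\leq\rho_g(x)\rho_g(y)$, the Cauchy-Schwarz inequality gives
$$\|W^j_gf\|^2\leq4q\iint\rho_g(y)\,w_j(x-y)^2\,|f(x)|^2\,dx\,dy .$$
For $j=1$, the integral is at most $\frac{4\pi}R\|\rho_g\|_{L^{3/2}}\|f\|_{L^6}^2\leq\frac CR\|g\|_X\|f\|_{H^1}^2$. For $j=3$, it is at most $qR^{-2}\|f\|^2$. The same bounds hold for $g_n$.

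For $j=2$, let $Q$ be a unit cube containing a point $y$. The function $W^2_{g_n-g}(\1_Qf)$ is supported in $B(y,R+2)$, and its norm is at most $2R\,d_n(y,R+2)\|\1_Qf\|$. When $Q$ runs over a tiling of $\R^3$, these supports have bounded overlap. Altogether,
$$\|(W_{g_n}-W_g)f\|\leq C'R^{-1/2}\|f\|_{H^1}+C_R\sup_{y\in\operatorname{supp}f}d_n(y,R+2)\,\|f\|,$$
with $C'$ independent of $n$ and $R$.

We let $n\to\infty$ and then $R\to\infty$. This gives $W_{g_n}f\to W_gf$ for $f\in C_c^\infty$. Strong convergence follows because $\|W_{g_n}\|$ is bounded. Under the assumption of the second statement, we obtain $\|(W_{g_n}-W_g)|D|^{-1}\|\to0$, and we conclude by the first inequality in \eqref{interp}.
\end{proof}

We can now produce a minimizer. As in \cite[Lemma 3.3]{S}, we use a minimizing sequence that almost minimizes the linearized energy. We then examine its translates, in the manner of the concentration-compactness method \cite{Lions84}.

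\begin{prop}\label{attained}
The infimum $E_q$ is attained.
\end{prop}

\begin{proof}
By Proposition \ref{coercive}, we may apply \eqref{ekeland} to $F=\E-\tr$ with $\sigma=1/n$. This gives a minimizing sequence $(\gamma_n)$, bounded in $X$. After extraction, $\gamma_n\rightharpoonup\gamma_*\in\Gamma_{\leq q}$. We write $H_n=H_{\gamma_n}$ and $H_*=H_{\gamma_*}$.\medskip

\emph{Step 1: localization in energy.} Let $\Pi_n=\1_{(0,1]}(H_n)$ and $g_n=\Pi_n\gamma_n\Pi_n$. Lemma \ref{equiv} gives $\|g_n\|_X\leq q/c_0$. We differentiate along the curve of Theorem \ref{curves} associated with $\gamma_n$ and $g_n$. By \eqref{ekeland},
\begin{equation}\label{high}
\tr\big((H_n-1)_+\gamma_n\big)=-\tr\big((H_n-1)(g_n-\gamma_n)\big)\longrightarrow0 .
\end{equation}
Let $\phi(t)=\min(1,\operatorname{dist}(t,[0,1]))^{1/2}$. Since $\gamma_n$ is admissible, \eqref{high} implies that $\tr\big(\phi(H_n)\gamma_n\phi(H_n)\big)\to0$.\medskip

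\emph{Step 2: no charge concentrates far from the nuclei.} Let $|y_n|\to\infty$, and let $\tilde\gamma_n$ and $\tilde H_n$ be the translates of $\gamma_n$ and $H_n$ by $-y_n$. Suppose that $\tilde\gamma_n\rightharpoonup\tilde\gamma$ along a subsequence, and put $\tilde H=D+\alpha W_{\tilde\gamma}$. For $f\in C_c^\infty$, dominated convergence gives
$$\|V(\cdot+y_n)f\|\leq\alpha\int\big\||\cdot+y_n-y|^{-1}f\big\|\,d\mathfrak n(y)\longrightarrow0 .$$
With Lemma \ref{local}, this shows that $\tilde H_nf\to\tilde Hf$ on a core of $\tilde H$. So $\tilde H_n\to\tilde H$ in the strong resolvent sense, and $\phi(\tilde H_n)\to\phi(\tilde H)$ strongly. Step 1 then yields $\phi(\tilde H)\tilde\gamma\phi(\tilde H)=0$, that is, $\tilde\gamma=\1_{[0,1]}(\tilde H)\tilde\gamma$. By Lemma \ref{spectrum}, $\tilde\gamma=0$.

By Lemma \ref{local}, it follows that $\int_{B(y_n,R)}\rho_{\gamma_n}\to0$ for every $R$. The same is true of $\int_{B(y_n,R)}\rho_{\gamma_*}$. Bounded sequences $(y_n)$ are covered by the first statement of that lemma. So the assumption of its second statement holds, and
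\begin{equation}\label{norm}
\|(W_{\gamma_n}-W_{\gamma_*})|D|^{-1/2}\|\longrightarrow0 .
\end{equation}

\emph{Step 3: passage to the limit.} By \eqref{norm} and Lemma \ref{equiv}, $H_n\to H_*$ in the norm resolvent sense. As in Step 2, we get $\gamma_*=\1_{[0,1]}(H_*)\gamma_*$. In particular $\gamma_*$ is admissible.

Let $\theta$ be a continuous function supported in $[0,1]$, with $\theta(t)=1-t$ on $[c_0,1]$. Then $\theta(H_n)\to\theta(H_*)$ in norm, and $\theta(H_*)$ is compact. Using \eqref{high}, we find
$$\tr\big((H_n-1)\gamma_n\big)=-\tr\big(\theta(H_n)\gamma_n\big)+o(1)\longrightarrow-\tr\big(\theta(H_*)\gamma_*\big)=\tr\big((H_*-1)\gamma_*\big).$$
Moreover, by \eqref{norm},
$$\tr(W_{\gamma_n}\gamma_n)-\tr(W_{\gamma_*}\gamma_*)=\tr\big((W_{\gamma_n}-W_{\gamma_*})(\gamma_n+\gamma_*)\big)\longrightarrow0 .$$
Since $\E(\gamma)-\tr\gamma=\tr((H_\gamma-1)\gamma)-\frac\alpha2\tr(W_\gamma\gamma)$, we conclude that $\E(\gamma_*)-\tr\gamma_*=E_q$.
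\end{proof}

It remains to describe the minimizers.

\begin{proof}[Proof of Theorem \ref{main}]
Coercivity and existence are given by Propositions \ref{coercive} and \ref{attained}. Let $\gamma_*$ be any minimizer, and put $H_*=H_{\gamma_*}$. By Theorem \ref{curves}, $\gamma_*$ minimizes the linear functional $g\mapsto\tr((H_*-1)g)$ among all $g\in\Gamma_{\leq q}$ with $P^+_{\gamma_*}g=g$.

If $H_*$ has at least $\lceil q\rceil$ eigenvalues in $(0,1)$, counted with multiplicity, let $\mu$ be the $\lceil q\rceil$-th one. Otherwise let $\mu=1$. We write
$$\tr\big((H_*-1)g\big)=\tr\big((H_*-\mu)g\big)-(1-\mu)\tr g .$$
The first term on the right is minimal exactly when $g=\1_{(0,\mu)}(H_*)+\delta$ with $0\leq\delta\leq\1_{\{\mu\}}(H_*)$. The second is minimal exactly when $(1-\mu)(q-\tr g)=0$. By the choice of $\mu$, some $g$ meets both conditions, so $\gamma_*$ meets both. This proves \eqref{EL}, and shows that $\tr\gamma_*=q$ if $\mu<1$.

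If $\tr\gamma_*<Z$, then Lemma \ref{spectrum} gives $\mu<1$, and hence $\tr\gamma_*=q$. Thus $\tr\gamma_*\geq\min(q,Z)$ in all cases, and $\mu<1$ when $q<Z$. In particular the admissible state $0$ is not a minimizer, so $E_q<0$.

Finally, let $0<q'<q\leq Z$. Every minimizer for $E_q$ has trace $q$. Each of (H1), (H2) and (H3) remains true when $q$ is replaced by $q'$, so $E_{q'}$ has a minimizer too. This state lies in $\Gamma^+_{\leq q}$ and has trace less than $q$, so it is not a minimizer for $E_q$. Therefore $E_q<E_{q'}$.
\end{proof}

\end{document}
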